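\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{con}[thm]{Convention}
\theoremstyle{plain}
\newtheorem*{mainthmA}{Theorem A}
\newtheorem*{mainthmB}{Theorem B}
\newtheorem*{mainthmC}{Theorem C}

\newcommand{\RR}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\Gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\Lam}{\Lambda}
\newcommand{\out}{\textup{Out}(F_r)}
\newcommand{\aut}{\textup{Aut}(F_r)}
\newcommand{\stL}{\textup{Stab}(\Lambda^+_\vphi)}
\newcommand{\cent}{Cen(\langle\vphi\rangle)}
\newcommand{\norm}{N(\langle\vphi\rangle)}
\newcommand{\com}{Comm(\langle\vphi\rangle)}
\DeclareMathOperator{\Fix}{Fix}
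\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Centralizers and normalizers of lone axis fully irreducible outer automorphisms via a count modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Algom-Kfir and Pfaff proved that, for an ageometric fully irreducible $\vphi\in\out$ with a lone axis, the stabilizer of the attracting lamination is infinite cyclic and is the centralizer of $\vphi$. They deduced that the normalizer of $\langle\vphi\rangle$ is $\Z$ or $\Z_2*\Z_2$. We give a short proof of these results by counting the fixed points of a symmetry of prime order $p$ twice, once on a finite graph and once on the attracting tree. The counts show that $p$ divides the difference between $2r-2$ and the index of the tree. For a lone axis this difference is $1$.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Anosov mapping class generates a subgroup of finite index in its centralizer and in its normalizer \cite{m94}. Identifying these groups exactly requires an understanding of the finite order symmetries of the invariant foliations.

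The situation in $\out$ is parallel. A fully irreducible $\vphi$ has an attracting lamination $\Lam^+_\vphi$, whose stabilizer $\stL$ is virtually cyclic by work of Bestvina, Feighn, and Handel \cite{bfh97}. Kapovich and Lustig \cite{kl11} gave another approach through the attracting tree. The stabilizer contains the centralizer $\cent$, and it may have torsion.

Algom-Kfir and Pfaff \cite{akp17} ruled out torsion when $\vphi$ is ageometric and has a \emph{lone axis}, meaning that its Handel--Mosher axis bundle \cite{hm11} is a single fold line. In this way they determined the centralizer, the normalizer $\norm$, and the commensurator $\com$. Our purpose is to give a simpler proof of their two theorems.

\begin{mainthmA}[\cite{akp17}]
Suppose that $\vphi\in\out$ is fully irreducible, is ageometric, and has a lone axis. Then $\stL$ is infinite cyclic and coincides with $\cent$.
\end{mainthmA}

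\begin{mainthmB}[\cite{akp17}]
For $\vphi$ as in Theorem A, we have $\norm=\com$, and this group is either
\begin{enumerate}
\item equal to $\cent\cong\Z$, or
\item isomorphic to $\Z_2*\Z_2$.
\end{enumerate}
If (2) holds, then $\vphi^{-1}$ is conjugate to $\vphi$, so it too is fully irreducible, is ageometric, and has a lone axis.
\end{mainthmB}

Both follow from a congruence that does not involve axes. Let $T$ be the attracting tree of $\vphi$, and let $\ind(T)$ be the sum of $(\text{valence}-2)$ over the $F_r$-orbits of its branch points.

\begin{mainthmC}
Let $\vphi\in\out$ be nongeometric and fully irreducible. If $\stL$ has an element of prime order $p$, then $\ind(T)\equiv 2r-2 \pmod p$.
\end{mainthmC}

In the setting of Theorem A we have $\ind(T)=2r-3$, by a theorem of Mosher and Pfaff \cite{mp16}. Hence no prime can occur. This is the only use we make of the lone axis, so the description of the groups extends to some outer automorphisms with more than one axis (Remark \ref{r:more}).

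To prove Theorem C we take $\psi\in\stL$ of order $p$ and let $m$ be the number of its lifts of order $p$ to $\aut$, up to conjugation by inner automorphisms. On a finite graph realizing $\psi$, the fixed set consists of $m$ trees, which gives $1-r\equiv m$ (Lemma \ref{l:graph}). On $T/F_r$, the fixed set consists of $m$ points, each of valence divisible by $p$, which gives $\ind(T)\equiv-2m$ (Lemma \ref{l:tree}).

The closest earlier work is the original proof in \cite{akp17}. We share its reduction to the triviality of a finite kernel, and its reliance on \cite{bfh97,kl11,mp16}. There the kernel is treated by letting $\stL$ act on the axis, choosing a train track map with exactly one nonfixed direction, proving through tripods of leaves and a case analysis that a symmetry commutes with this map, and finally following an invariant leaf. The two counts replace all of these steps.

Several ingredients of the counts are known. Dyer and Scott \cite{ds75} proved that the fixed subgroup of a finite order automorphism is a free factor, and we read this off from a realizing graph as in \cite{c84}. The action of the kernel on branch points and directions of $T$ was used by Kapovich and Lustig \cite{kl11} to prove that it is finite. The congruence between the Euler characteristics of a $\Z/p\Z$-complex and of its fixed set is classical. We have not found Theorem C in the literature.

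\section{Preliminary definitions and results}\label{s:prelim}

This section lists the results that we quote.

\subsection{Fully irreducible outer automorphisms and their laminations}

Let $r\geq2$. An element $\vphi\in\out$ is \emph{fully irreducible} if none of its positive powers preserves the conjugacy class of a nontrivial proper free factor. It is \emph{nongeometric} if it is not induced by a homeomorphism of a compact surface. The \emph{ageometric} fully irreducibles are those having a train track representative without periodic Nielsen paths, and they are nongeometric.

The attracting lamination of \cite{bfh97} satisfies
\begin{equation}\label{e:lam}
\Lam^+_{\vphi^n}=\Lam^+_\vphi
\quad\text{and}\quad
\theta(\Lam^+_\vphi)=\Lam^+_{\theta\vphi\theta^{-1}}
\qquad (n>0,\ \theta\in\out).
\end{equation}
The commensurator $\com$ consists of the $\theta\in\out$ with $\theta\vphi^k\theta^{-1}=\vphi^l$ for some nonzero integers $k,l$. Thus $\cent\leq\norm\leq\com$.

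We identify $F_r$ with the group of inner automorphisms. For $s\in\aut$ and $w\in F_r$ we then have $sws^{-1}=s(w)$. So the fixed subgroup $\Fix(s)$ is also the centralizer of $s$ in $F_r$.

\subsection{The attracting tree and its index}

A \emph{direction} at a point $x$ of an $\RR$-tree is a component of the complement of $x$. The \emph{valence} $\val(x)$ is the number of directions at $x$, and $x$ is a \emph{branch point} if $\val(x)\geq3$.

Let $\vphi$ be nongeometric and fully irreducible. We write $T$ for its attracting tree, the minimal $F_r$-tree whose projective class $[T]$ is the attracting fixed point of $\vphi$ in compactified Outer Space \cite{ll03}. By minimality, all its points have valence at least $2$.

\begin{prop}[{\cite{gl95,gjll}; see \cite[Sections 1--3]{kl11}}]\label{p:T}
The action of $F_r$ on $T$ is free. There are finitely many orbits of branch points, each branch point has finite valence, and every nondegenerate arc contains infinitely many branch points.
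\end{prop}

\begin{df}[Index]
The \emph{index} of $T$ is the following sum, which has finitely many nonzero terms:
\[
\ind(T)=\sum_{x\in T/F_r}(\val(x)-2).
\]
\end{df}

It is related to the rotationless index $i(\vphi)$ of \cite{hm11,mp16} by
\begin{equation}\label{e:index}
\ind(T)=-2\,i(\vphi);
\end{equation}
see \cite{gjll}, \cite[Proposition 4.4]{ch12}, and \cite[Lemma 3.4]{hm11}.

\subsection{Lone axes}

The \emph{axis bundle} of $\vphi$ is the union of the fold lines in Outer Space running from the repelling tree to the attracting tree \cite{hm11}. We need one implication from the main theorem of \cite{mp16}.

\begin{thm}[\cite{mp16}]\label{t:MP}
If the axis bundle of an ageometric fully irreducible $\vphi\in\out$ is a single axis, then $i(\vphi)=\frac32-r$. Equivalently, by \eqref{e:index}, $\ind(T)=2r-3$.
\end{thm}

\subsection{The stabilizer of the lamination}

The group $\stL$ is also the stabilizer of $[T]$ \cite[Section 3]{bfh97}. Each of its elements therefore rescales the metric on $T$. Let $K$ be the normal subgroup of those for which the scaling factor is $1$.

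\begin{thm}[{\cite[Section 3 and Theorem 4.4]{kl11}; see also \cite[Theorem 2.14]{bfh97}}]\label{t:K}
The group $K$ is finite and $\stL/K\cong\Z$. The preimage of $K$ in $\aut$ acts on $T$ by isometries, extending the action of $F_r$.
\end{thm}

\subsection{Realization of finite subgroups}

\begin{thm}[\cite{c84,k85,z81}]\label{t:real}
Each finite subgroup of $\out$ is induced by an action of that subgroup on a finite connected graph $\G$ with $\pi_1(\G)=F_r$.
\end{thm}

\section{Two counts for an outer automorphism of prime order}\label{s:counts}

\begin{con}
In this section $\psi\in\out$ has prime order $p$. Let $E\leq\aut$ be the preimage of $\langle\psi\rangle$, and let $C\subset E$ be the coset of $F_r$ consisting of the representatives of $\psi$. Choose a set $S$ containing one element from each $F_r$-conjugacy class of elements of order $p$ in $C$. This set may be empty. Superscripts denote fixed point sets.
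\end{con}

Both counts start from the following standard description of fixed points in a quotient.

\begin{lem}\label{l:fix}
Suppose that $E$ acts by isometries on an $\RR$-tree $Y$, with $F_r$ acting freely. Then $Y^s$ is a nonempty subtree for each $s\in S$, and the projection to $Y/F_r$ induces a bijection
\[
\bigsqcup_{s\in S} Y^s/\Fix(s)\longrightarrow (Y/F_r)^\psi .
\]
\end{lem}

\begin{proof}
A finite order isometry of a tree has a fixed point, and its fixed set is convex.

An orbit $F_ry$ is fixed by $\psi$ precisely when some $t\in C$ fixes $y$. Since $F_r$ acts freely, this $t$ is unique. It has order $p$, because $t^p$ lies in $F_r$ and fixes $y$. Replacing $y$ by $wy$, with $w\in F_r$, replaces $t$ by $wtw^{-1}$. Hence each fixed orbit meets $Y^s$ for exactly one $s\in S$. Moreover, if $y\in Y^s$, then $wy\in Y^s$ precisely when $wsw^{-1}=s$, that is, when $w\in\Fix(s)$.
\end{proof}

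\begin{lem}[The count on a graph]\label{l:graph}
Suppose that $\psi$ commutes with a fully irreducible $\theta\in\out$. Then $S$ is finite, $\Fix(s)=1$ for every $s\in S$, and
\[
1-r\equiv |S| \pmod p.
\]
\end{lem}

\begin{proof}
Let $\langle\psi\rangle$ act on a graph $\G$ as in Theorem \ref{t:real}, subdivided so that no edge is inverted. The lifts of this action to the universal cover $Y$ of $\G$ form a group, which conjugation on the deck group $F_r$ identifies with $E$. By Lemma \ref{l:fix}, the fixed subgraph $\G^\psi$ is the disjoint union of the nonempty connected subgraphs $\G_s=Y^s/\Fix(s)$, for $s\in S$. In particular $S$ is finite. Also $\Fix(s)$ is the fundamental group of the subgraph $\G_s$, so it is a free factor of $F_r$. It is a proper one because $s\neq1$.

Let $\Theta\in\aut$ represent $\theta$. Conjugation by $\Theta$ preserves $C$, and $\Theta(\Fix(s))=\Fix(\Theta s\Theta^{-1})$. Thus $\theta$ permutes the finitely many conjugacy classes of the free factors $\Fix(s)$. Full irreducibility forces all of them to be trivial.

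So $\G^\psi$ is a disjoint union of $|S|$ finite trees. The remaining vertices and edges of $\G$ lie in $\psi$-orbits of size $p$, whence
\[
1-r=\chi(\G)\equiv\chi(\G^\psi)=|S|\pmod p. \qedhere
\]
\end{proof}

\begin{lem}[The count on the attracting tree]\label{l:tree}
Let $\vphi$ be nongeometric and fully irreducible. Suppose that $\psi\in K$, that $S$ is finite, and that $\Fix(s)=1$ for every $s\in S$. Then
\[
\ind(T)\equiv-2|S|\pmod p.
\]
\end{lem}

\begin{proof}
By Proposition \ref{p:T} and Theorem \ref{t:K}, Lemma \ref{l:fix} applies to $Y=T$. As $\Fix(s)=1$, the subtree $T^s$ injects into $T/F_r$, and so contains only finitely many branch points of $T$. It therefore contains no nondegenerate arc, and is a single point $x_s$. The fixed points of $\psi$ in $T/F_r$ are the $|S|$ distinct images of these points.

If $s$ preserved the direction at $x_s$ containing a point $y$, it would fix the nondegenerate arc $[x_s,y]\cap[x_s,sy]$ pointwise. Hence $s$ permutes the directions at $x_s$ in cycles of length $p$, and $p$ divides $\val(x_s)$.

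All other points of $T/F_r$ lie in $\psi$-orbits of size $p$, and valence is constant on each orbit. Consequently
\[
\ind(T)\equiv\sum_{s\in S}(\val(x_s)-2)\equiv-2|S|\pmod p. \qedhere
\]
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem C]
Let $\psi\in\stL$ have prime order $p$. By Theorem \ref{t:K} it lies in the finite normal subgroup $K$, so it commutes with a positive power of $\vphi$. Lemma \ref{l:graph} therefore applies, and supplies the hypotheses of Lemma \ref{l:tree}. Together they give
\[
\ind(T)\equiv-2|S|\equiv2r-2\pmod p. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{t:MP}, $\ind(T)=2r-3$. Theorem C shows that the finite group $K$ has no element of prime order. So $K$ is trivial, and $\stL\cong\Z$ by Theorem \ref{t:K}. Since $\stL$ is abelian and contains $\vphi$, it is contained in $\cent$. The opposite inclusion follows from \eqref{e:lam}.
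\end{proof}

\begin{proof}[Proof of Theorem B]
Put $G=\stL=\cent\cong\Z$. Each $\theta\in\com$ conjugates a positive power of $\vphi$ to a nonzero power of $\vphi$. If the latter power is positive, then $\theta\in G$ by \eqref{e:lam}. Thus elements of $\com\setminus G$ reverse the sign of the exponent, and the product of any two of them lies in $G$. It follows that $G$ has index at most $2$ in $\com$. If the index is $1$, we are in case (1).

Otherwise choose $\theta\in\com\setminus G$. It normalizes $G$ and does not commute with $\vphi$, so it acts on $G\cong\Z$ by inversion. This inversion fixes $\theta^2\in G$, so $\theta^2=1$. Hence
\[
\com=G\rtimes\langle\theta\rangle\cong\Z_2*\Z_2 .
\]
Moreover $\theta\vphi\theta^{-1}=\vphi^{-1}$, so $\theta\in\norm$ and $\norm=\com$. Finally, being fully irreducible, being ageometric, and having a lone axis are all invariant under conjugation. They therefore pass from $\vphi$ to $\vphi^{-1}$.
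\end{proof}

\begin{rk}\label{r:more}
These proofs determine $\stL$, $\cent$, $\norm$, and $\com$ in the same way for every nongeometric fully irreducible with $i(\vphi)=\frac32-r$. In each rank $r\geq3$ this class includes outer automorphisms without a lone axis \cite[Theorem A]{p15}.
\end{rk}

\begin{ex}
Theorem C accounts for the torsion in the two covering examples of \cite[Section 3]{akp17}. These lift powers of the map $a\mapsto b$, $b\mapsto c$, $c\mapsto ab$ to cyclic covers of the rose of degrees $n=3$ and $n=7$, and the deck group gives a subgroup of order $n$ in the stabilizer of the lamination. The cover has rank $2n+1$. The lifted map has no periodic Nielsen paths, and it has five periodic directions at each of the $n$ vertices. So $\ind(T)=3n$ and $2r-2-\ind(T)=n$.
\end{ex}

\end{document}
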